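\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exact Sampling of the Maximum of a Random Walk Over a Non-linear Boundary by Tilting a Single Block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blanchet, Dong and Liu that $\max_{n\ge0}\{S_n-n^\alpha\}$ can be sampled exactly in finite expected time, for a light-tailed centered random walk $S_n$ and every $\alpha\in(1/2,1)$. The walk is cut into independent dyadic blocks, and exponential tilting is applied to just one of them. The sampler produces the path along with the maximum, and its running time has moments of all orders.
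\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be i.i.d.\ random variables of mean zero, and write $S_0=0$ and $S_n=X_1+\dots+X_n$. The increments are light-tailed in the following sense.

\begin{assumption}\label{A1}
The function $\psi(\theta):=\log E[e^{\theta X_1}]$ is finite in a neighborhood of $0$.
\end{assumption}

Fix $\alpha\in(1/2,1)$. Blanchet, Dong and Liu \cite{BDL} proved that, under Assumption \ref{A1},
\[
M_\alpha=\max_{n\ge0}\{S_n-n^\alpha\}
\]
can be sampled exactly, jointly with the walk, in finite expected time. We prove this with a different algorithm, whose correctness (Theorem \ref{th:exact}) and running time (Theorem \ref{th:time}) follow from three lemmas of a few lines each. The basic operations are those used in \cite{BDL}, and each has unit cost. They are arithmetic, evaluation of $\psi$ or of an elementary function, and drawing from the uniform law, from the \emph{nominal} law $P(X_1\in dx)$, or from a \emph{$\theta$-tilted} law $e^{\theta x-\psi(\theta)}P(X_1\in dx)$.

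For a linear boundary, Ensor and Glynn \cite{EG} sample the maximum by exponential tilting. Blanchet and Sigman \cite{BS} obtain the path as well, by accepting a tilted path according to its likelihood ratio. Blanchet and Wallwater \cite{BW} treat heavy tails, and choose at random the dyadic interval in which a crossing is proposed. The algorithm of \cite{BDL} combines these ideas with a tilt of order $2^{(\alpha-1)k}$ at time scale $2^k$. We borrow the acceptance test, the random scale and this choice of tilt.

Most of the work in \cite{BDL} comes from defining record-breakers through the whole future of the walk. The records are found one at a time, with the boundary restarted at each. The walk must then be conditioned never to break another record, which takes a second family of tilts and an auxiliary stopping time inside a rejection loop. The running time analysis needs moment bounds for the record times, the overshoots, the resulting horizon and the auxiliary time.

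None of these steps is needed here. We call a dyadic block of increments bad if its \emph{own} partial sums get too large. The blocks are independent, so conditioning on the absence of future bad blocks is done one block at a time, by plain rejection. Nor do we search for the bad blocks. We begin by drawing, from an explicit law, an index $K$ after which there will be none. Before block $K$ we run the ordinary walk, and one tilted proposal at block $K$ removes the bias exactly.

Sampling independent rare events has its own history. They are located sequentially in \cite{BD,BCD} and, with importance sampling, in \cite[Section 5]{LBDM}. Drawing the last one first, when its law is explicit, is a device used in Boltzmann sampling \cite{FFP}. It is also described by Bogachev, Nuermaimaiti and Voss \cite{BNV}, who go on to handle general known probabilities by thinning \cite{LS}. Our $K$ may be viewed as the last index of a dominating sequence of events that is then thinned. What we add is the reduction of $M_\alpha$ to this setting, in a form that never requires the probability of a bad block to be computed.

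Section \ref{sec:main} presents the algorithm and proves that it is exact, and Section \ref{sec:time} bounds its running time. These two sections contain the whole proof. Section \ref{sec:queue} is a supplement on the queueing application of \cite{BDL}.

\section{Sampling strategy and the algorithm}\label{sec:main}

Since $\psi$ is smooth near $0$ and $\psi(0)=\psi'(0)=0$, we can fix $c,\delta>0$ with $\psi(\theta)\le c\theta^2$ for $|\theta|\le\delta$. (For unit variance, as in \cite{BDL}, one may take $c=1$.) Put
\[
h_k=\frac{2^{\alpha k}}{4},\qquad
\theta_k=\frac{h_k}{c\,2^{k+1}},\qquad
\epsilon_k=e^{-\theta_kh_k/2}=\exp\Big(-\frac{2^{(2\alpha-1)k}}{64c}\Big).
\]
Because $1/2<\alpha<1$, the sequences $\theta_k$, $\epsilon_k$ and $\epsilon_{k+1}/\epsilon_k$ decrease to $0$. Fix an integer $m\ge0$ such that
\begin{equation}\label{eq:m}
\theta_k\le\delta,\qquad \epsilon_k\le 1/2,\qquad \epsilon_{k+1}\le\epsilon_k/2
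\qquad\text{for all }k\ge m.
\end{equation}
From now on $k\ge m$.

The $k$-th \emph{block} is $B_k=(X_{2^k+1},\dots,X_{2^{k+1}})$, and $F_k$ denotes its nominal law. For a vector in $\mathbb R^{2^k}$ with partial sums $W_1,\dots,W_{2^k}$, let
\[
\tau=\inf\{j\le 2^k: W_j>h_k\}.
\]
The vector is \emph{bad} if $\tau<\infty$ and \emph{good} otherwise. Let $q_k=F_k(\mathrm{bad})$. We use two further laws for a block.
\begin{itemize}
\item $G_k=F_k(\,\cdot\mid\mathrm{good})$. To sample it, draw from $F_k$ until the result is good.
\item $Q_k$ is obtained by drawing the $2^k$ entries in order, from the $\theta_k$-tilted law up to and including time $\tau$, and from the nominal law afterwards.
\end{itemize}
Set $L=\exp(-\theta_kW_\tau+\tau\psi(\theta_k))$ on bad vectors and $L=0$ on good ones. The first lemma says that bad blocks are rare.

\begin{lemma}\label{lm:rare}
We have $L\le\epsilon_k$, and $\int_AL\,dQ_k=F_k(A\cap\mathrm{bad})$ for every Borel set $A$. In particular, $q_k\le\epsilon_k$.
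\end{lemma}

\begin{proof}
On a bad vector, $\log L\le-\theta_kh_k+2^kc\,\theta_k^2=-\theta_kh_k/2$. On $\{\tau=j\}$ exactly the first $j$ entries are tilted, so $dQ_k/dF_k=1/L$ there. Summing over $j\le2^k$ gives the identity.
\end{proof}

The second lemma tells us when to stop.

\begin{lemma}\label{lm:stop}
If $S_{2^k}\le3h_k$ and $B_k,B_{k+1},\dots$ are all good, then $S_n\le n^\alpha$ for all $n\ge2^k$.
\end{lemma}

\begin{proof}
For $2^k\le n\le2^{k+1}$ we have $S_n\le4h_k=2^{\alpha k}\le n^\alpha$. Moreover $S_{2^{k+1}}\le4h_k\le3h_{k+1}$, because $2^\alpha>\sqrt2>4/3$. So the hypothesis holds at $k+1$, and we conclude by induction.
\end{proof}

Let $K$ take values in $\{m,m+1,\dots\}$, with
\begin{equation}\label{eq:K}
P(K\ge k)=2\epsilon_k\qquad\text{for }k>m,
\end{equation}
and let $p_k=P(K=k\mid K\le k)$. By \eqref{eq:m}, these are well defined, and
\begin{equation}\label{eq:p}
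p_m=1\ge\epsilon_m,\qquad
p_k=\frac{2(\epsilon_k-\epsilon_{k+1})}{1-2\epsilon_{k+1}}\ge\epsilon_k\quad\text{for }k>m.
\end{equation}
Here is the complete algorithm. Every draw uses fresh randomness.

\bigskip
\noindent\textbf{Algorithm 1.} Sampling $M_\alpha$ with a horizon $\Gamma$ and the path up to $\Gamma$.
\begin{enumerate}
\item[i)] Draw $K$ from \eqref{eq:K} by inversion. Draw $X_1,\dots,X_{2^K}$ from the nominal law.
\item[ii)] Draw $Y\sim Q_K$. With probability $L(Y)/p_K$ set $B_K=Y$. Otherwise draw $B_K\sim G_K$.
\item[iii)] Set $k=K+1$. While $S_{2^k}>3h_k$, draw $B_k\sim G_k$ and increase $k$ by one.
\item[iv)] Output $\Gamma=2^k$, the increments $X_1,\dots,X_\Gamma$, and $\max_{0\le n\le\Gamma}\{S_n-n^\alpha\}$.
\end{enumerate}
To \emph{continue the path} beyond $\Gamma$, keep drawing $B_k\sim G_k$ for as long as desired.

\subsection{Step ii) in Algorithm 1}

By Lemma \ref{lm:rare} and \eqref{eq:p}, the ratio $L(Y)/p_K$ is at most $1$. Let $H_k$ be the law of the block produced in step ii) when $K=k$. Its excess of bad blocks makes up exactly for the runs in which $K<k$ and block $k$ is forced to be good.

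\begin{lemma}\label{lm:mix}
$p_kH_k+(1-p_k)G_k=F_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:rare}, the probability that $Y$ lies in $A$ and is accepted is $F_k(A\cap\mathrm{bad})/p_k$. In particular, $Y$ is rejected with probability $1-q_k/p_k$. Hence
\[
p_kH_k(A)=F_k(A\cap\mathrm{bad})+(p_k-q_k)G_k(A).
\]
Add $(1-p_k)G_k(A)$ and use $(1-q_k)G_k(A)=F_k(A\cap\mathrm{good})$.
\end{proof}

\subsection{The output of Algorithm 1}

\begin{theorem}\label{th:exact}
Algorithm 1 stops almost surely. The increments $X_1,X_2,\dots$ of the continued path are i.i.d.\ with the nominal law, and $S_n\le n^\alpha$ for all $n\ge\Gamma$. The maximum returned in step iv) equals $M_\alpha$ for this path.
\end{theorem}

\begin{proof}
The continued path is obtained by running step iii) forever, ignoring its test. We claim that, for every $k\ge m$,
\[
\text{given $K\le k$, the increments $X_1,\dots,X_{2^{k+1}}$ are i.i.d.\ nominal.}
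\]
For $k=m$ this holds because $p_m=1$, so that $H_m=F_m$ by Lemma \ref{lm:mix}. Let $k>m$. Given $K=k$, the first $2^k$ increments are i.i.d.\ nominal by step i), and $B_k$ is independent of them with law $H_k$. Given $K\le k-1$, they are i.i.d.\ nominal by induction, and $B_k$ is independent of them with law $G_k$. Given $K\le k$, these two cases have probabilities $p_k$ and $1-p_k$, so Lemma \ref{lm:mix} proves the claim. Since $P(K\le k)\to1$, every finite initial segment is i.i.d.\ nominal unconditionally.

If $\Gamma>2^k$ (with $\Gamma=\infty$ if the algorithm never stops), then $K\ge k$ or $S_{2^k}>3h_k$. In the second case $(X_1,\dots,X_{2^k})$ is a bad vector, and we have just shown that its law is $F_k$. Therefore
\begin{equation}\label{eq:tail}
P(\Gamma>2^k)\le2\epsilon_k+q_k\le3\epsilon_k\qquad\text{for }k>m,
\end{equation}
and $\Gamma<\infty$ almost surely. All blocks after $B_K$ are good, so Lemma \ref{lm:stop} gives $S_n-n^\alpha\le0$ for $n\ge\Gamma$. As the term $n=0$ equals $0$, the maximum over $n\le\Gamma$ is $M_\alpha$.
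\end{proof}

\section{Running time analysis}\label{sec:time}

\begin{theorem}\label{th:time}
The running time of Algorithm 1 has finite moments of all orders. In particular, its mean is finite.
\end{theorem}

\begin{proof}
The running time is at most a constant times the number $R$ of increments drawn, including discarded ones. (Inversion of \eqref{eq:K} takes $O(K+1)$ operations, and $R\ge2^K$.) Let $N_k$ be the number of vectors drawn to produce block $B_k$ of the continued path, so that $N_k=1$ for $k<K$. Then
\[
R=2^m+\sum_{k\ge m}2^kN_k\,I\{\Gamma>2^k\}.
\]
The event $\{\Gamma>2^k\}$ is determined by $K$ and $X_1,\dots,X_{2^k}$. Given these variables, producing $B_k$ takes at most one draw from $Q_k$ and a series of trials that each succeed with probability at least $1-q_k\ge1/2$. So $N_k$ is conditionally dominated in law by $N=1+\mathrm{Geometric}(1/2)$. For $r\ge1$, Minkowski's inequality gives
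\[
\|R\|_r\le2^m+\|N\|_r\sum_{k\ge m}2^kP(\Gamma>2^k)^{1/r}.
\]
The series converges by \eqref{eq:tail}, since $\epsilon_{k+1}/\epsilon_k\to0$.
\end{proof}

\begin{remark}
Continuing the path costs on average at most two draws per increment. Continuation also covers any boundary $g$ with $g(0)=0$ and $g(n)\ge n^\alpha$ for $n\ge n_0$, since $S_n-g(n)$ attains its maximum by time $\max\{\Gamma,n_0\}$.
\end{remark}

\section{Departures from an infinite server queue}\label{sec:queue}

The application in \cite{BDL} is to sample the departures during $[0,t]$ from a stationary $GI/GI/\infty$ queue. We take the case worked out there. The interarrival times are light-tailed with mean $\mu>0$, and the service times satisfy $P(V>v)=v^{-\beta}$ for $v\ge1$, where $\beta\in(1/2,1)$. Choose $\alpha\in(1/2,\beta)$.

Number the past customers $n=0,1,\dots$ backwards in time. Customer $n$ has service time $V_n$ and arrived at time $-(A+n\mu+S_n)$. Here $A$ is the age of the arrival process at time $0$, and $S_n$ is an independent centered walk. We first sample $A$ and the finitely many customers who arrive in $(0,t]$, which involves only a finite horizon.

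\subsection{Sampling the arrival times}

\begin{proposition}\label{prop:two}
The walk can be sampled to any length, jointly with a finite time $\Gamma$ such that $|S_n|\le n^\alpha$ for all $n\ge\Gamma$.
\end{proposition}

\begin{proof}
Use $|W_j|$ in the definition of $\tau$, and $|S_{2^k}|$ in step iii). Let $Q_k$ use the tilt $\theta_k$ or $-\theta_k$ according to one fair coin toss. On bad vectors the likelihood ratio becomes
\[
L=2\Big(e^{\theta_kW_\tau-\tau\psi(\theta_k)}+e^{-\theta_kW_\tau-\tau\psi(-\theta_k)}\Big)^{-1}\le2e^{-\theta_kh_k/2},
\]
as one sees by keeping the term whose tilt has the sign of $W_\tau$. Redefine $\epsilon_k=2e^{-\theta_kh_k/2}$, and choose $m$ and $K$ by \eqref{eq:m} and \eqref{eq:K}. Then Lemmas \ref{lm:rare} and \ref{lm:mix} hold as stated, Lemma \ref{lm:stop} applies to both $S_n$ and $-S_n$, and the proof of Theorem \ref{th:exact} goes through with $|S_{2^k}|$ in place of $S_{2^k}$.
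\end{proof}

\subsection{Sampling the service times}

A customer $n\ge\Gamma$ can depart during $[0,t]$ only if $V_n$ lies in
\[
J_n=[A+n\mu-n^\alpha,\ A+n\mu+n^\alpha+t].
\]

\begin{proposition}\label{prop:service}
Given $A$, the sequence $(V_n)$ can be sampled to any length, jointly with a finite index $K'$ such that $V_n\notin J_n$ for all $n>K'$.
\end{proposition}

\begin{proof}
Let $\gamma=\beta-\alpha$. Once $n^\alpha\le n\mu/2$, bounding the density on $J_n$ gives
\[
q_n':=P(V_n\in J_n\mid A)\le\beta(2+t)(2/\mu)^{1+\beta}\,n^{-1-\gamma}.
\]
Let $P(K'\ge n)=(n_1/n)^\gamma$ for $n\ge n_1$. Then $P(K'=n)\ge\gamma n_1^\gamma(2n)^{-1-\gamma}$. So for a large enough constant $n_1$, we have $p_n':=P(K'=n\mid K'\le n)\ge q_n'$ for all $n\ge n_1$.

Draw $K'$. For $n<K'$ draw $V_n$ unconditionally, and for $n>K'$ condition it to avoid $J_n$. For $n=K'$, condition it to lie in $J_n$ with the explicit probability $q_n'/p_n'$, and to avoid $J_n$ otherwise. These laws satisfy the mixture identity of Lemma \ref{lm:mix} with weight $p_n'$. The induction in the proof of Theorem \ref{th:exact} then shows that the $V_n$ are i.i.d.\ with the required law.
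\end{proof}

Run the two samplers independently. No customer with $n>\max\{\Gamma,K'\}$ departs during $[0,t]$, so generating the remaining ones gives an exact sample of the departure process. As in \cite{BDL}, this application terminates almost surely but has infinite expected running time; here the reason is that $E[K']=\infty$.

\end{document}
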